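\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title{Serre Duality and the Gluing of the Gromov-Witten Orbifold Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\proj}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\so}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eu}{\mathbf{e}}
\newcommand{\mov}{\mathrm{mov}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\rk}{rk}

\newtheorem{dummy}{}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{remark}[dummy]{Remark}

\begin{document}

\begin{abstract}
Ross showed that the all-genus GW potential of a toric CY orbifold of dimension $3$ is assembled from copies of the GW orbifold vertex. We give a short proof, valid for all finite abelian isotropy groups. The two disk functions attached to a multiple cover are read off from its ramification points, and the gluing sign comes from Serre duality.
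\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Summary of Results}

Let $\Y$ be a toric Calabi-Yau orbifold of dimension $3$, possibly with nontrivial generic isotropy. We reprove the main theorem of \cite{ross} in its full generality.

\medskip
\noindent\textbf{Theorem \ref{gluing}} (Ross)\textbf{:} The GW potential of $\Y$ is a sum, over assignments of decorated partitions to the edges of the toric diagram, of products of orbifold vertices, automorphism factors and explicit signs.
\medskip

Virtual localization writes the potential as a sum over graphs, with a factor for each multiple cover $f$ of an invariant line. This factor is an Euler class of cohomology groups, so it depends on the whole line. The content of the theorem is that it can be divided between the two ends.

\medskip
\noindent\textbf{Lemma \ref{edge}:} Up to a sign and an automorphism count, the factor of $f$ is the product of two disk functions.
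\medskip

The reason is as follows. By the CY condition, the two summands of the normal bundle of the line are Serre dual. Their pullbacks under $f$ are still Serre dual, except at the two ramification points. Hence their contributions cancel up to a sign and a correction at each of these points. The corrections are the numerators of the disk functions.

\subsection{Context and Motivation}

The topological vertex originates in \cite{akmv}. For smooth targets, the gluing of the disk invariants of Katz and Liu \cite{kl} was checked by Diaconescu and Florea \cite[Appendix B]{df} and by Cavalieri and Ross \cite{cr}, who also treated a $\Z_2$ quotient. Orbifold disk functions were introduced by Brini and Cavalieri \cite{bc} for cyclic groups and by Ross \cite{ross} in general. Another approach to the vertex goes through relative stable maps; see \cite{lllz} for smooth targets, \cite{flt} for orbifold disks, and \cite{schuler} for a recent extension to fivefolds.

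The closest work is the original proof \cite[Sections 2.3 and 4.4]{ross}. It presents each invariant line as an iterated root gerbe over a football and describes its Picard group and isotropy groups. It then lists the weights of the cohomology of three line bundles, cancels two ranges of weights against each other, and identifies the remainder with ratios of Gamma functions. We replace all of this by two short exact sequences. Gerbes and their line bundles are not classified, the cohomology of the normal bundle is not computed, and the torus weights at the two ends are never compared.

Obtaining a sign from a representation and its Serre dual is a familiar device in Donaldson-Thomas theory \cite{mnop}, and we borrow it from there. What we add is the observation that the failure of duality along a ramified cover produces the disk function. Like Ross, we start from the standard localization graph sum. It is stated in Section \ref{sec:loc} with its edge term unevaluated. From \cite{ross} we take only definitions.

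\subsection{Organization of the Paper}

Sections \ref{sec:prelim} and \ref{sec:vertex} fix notation and recall the vertex. The theorem is stated and proved in Section \ref{sec:gluing}. Section \ref{sec:insertions} adds insertions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Toric Calabi-Yau Orbifolds}

Throughout, $\Y$ is a smooth quasi-projective toric Deligne-Mumford stack of dimension $3$ with trivial canonical bundle. Its toric diagram is a planar trivalent graph. The vertices $v$, edges $e$ and regions correspond to the fixed points, the invariant lines $C_e$ and the invariant divisors. We choose a direction for every edge. Let $G_e$ be the generic isotropy group of $C_e$. The normal bundle of $C_e$ is $N_l\oplus N_r$, where $N_l$ and $N_r$ are its normal bundles inside the divisors to the left and to the right of $e$.

Let $\T$ be the two-dimensional subtorus preserving the volume form. It has the same fixed points and invariant curves as the full torus. We pass to finite covers of $\T$ whenever an action has to be lifted, so weights may be fractional. The equivariant Euler class is denoted by $\eu$.

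A fixed point has a chart $[\C^3/G]$, where the finite abelian group $G$ (written additively) acts diagonally with determinant $1$, not necessarily faithfully. Number the coordinates $x_1,x_2,x_3$ counterclockwise, with indices modulo $3$. We use the following notation.
\begin{itemize}
\item The vector $\partial_i=\partial/\partial x_i$ has $\T$-weight $w_i$. The $w_i$ are pairwise linearly independent and sum to $0$.
\item An element $k\in G$ acts on the $i$th axis by $\exp(2\pi\sqrt{-1}\,a_i(k))$, with $0\le a_i(k)<1$. Thus $a_1(k)+a_2(k)+a_3(k)\in\Z$.
\item If the $i$th axis corresponds to the edge $e$, then $r_i:=|G|/|G_e|$. The coarse coordinate on this axis is $x_i^{r_i}$.
\end{itemize}
The fiber of $N_l$ along the $i$th axis is spanned by $\partial_j$, where
\begin{equation}\label{left}
j=\begin{cases} i+1&\text{if the edge is directed outward,}\\ i+2&\text{if the edge is directed inward.}\end{cases}
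\end{equation}

\subsection{Footballs}

A \emph{football} $\F$ is a smooth orbifold curve with coarse space $\proj^1$ and no isotropy away from $0$ and $\infty$. Its chart at $0$ is $[\C/\Z_m]$, with coordinate $t$ and coarse coordinate $z=t^m$. We write $z^q$ for $t^{mq}$.

For an equivariant bundle $L$ on $\F$, let $\chi(L)$ be the virtual representation $H^0(L)-H^1(L)$. For a line bundle, let $\Int(L)$ be the degree of its pushforward to $\proj^1$. Riemann-Roch and Serre duality read
\begin{equation}\label{serre}
\rk\chi(L)=\Int(L)+1,\qquad \chi(L^\vee\otimes\omega_\F)=-\chi(L)^\vee .
\end{equation}
Both reduce to the same statements on $\proj^1$. For the second, note that if the pushforward of $L$ is locally generated by $t^a\ell$, with $\ell$ a frame and $0\le a<m$, then that of $L^\vee\otimes\omega_\F$ is generated by $t^{m-1-a}\ell^\vee dt$. These generators pair to $dz/m$.

\subsection{Multiple Covers}

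A \emph{cover} of degree $d$ of a compact edge $e$ is a representable map $f:\F\to C_e$ from a football whose coarse map is $z\mapsto z^d$, with $0$ lying over the tail of $e$. Its \emph{twistings} $k,k'$ are the images of the standard generators of the isotropy groups at $0$ and $\infty$.

\begin{lemma}\label{covers}
Let $C_e$ be the $i$th axis in the chart $[\C^3/G]$ at $f(0)$, and put $c=d/r_i$. Then $f$ is given in this chart by $x_i=z^c$, and $c-a_i(k)\in\Z$. The pair $(d,k)$ determines $f$ up to isomorphism, and $|\aut f|=d|G_e|$. The same holds at $\infty$ with $k'$ in place of $k$.
\end{lemma}

\begin{proof}
Principal $G$-bundles on $\C$ are trivial. So $f$ is induced on $[\C/\Z_m]$ by a map $\C\to\C^3$ which is equivariant for $\Z_m\to G$, $1\mapsto k$. Representability says that $m$ is the order of $k$. From $x_i^{r_i}=z^d$ we get $x_i=t^{mc}$ after rescaling $t$, and equivariance gives $c-a_i(k)\in\Z$.

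Thus $(d,k)$ determines $f$ on $\C^*\subset\F$. Since $\F$ is normal and finite over $\proj^1\times C_e$, it is the normalization of $\proj^1\times C_e$ in $\C^*$. Hence isomorphisms of covers over $\C^*$ extend uniquely, and $(d,k)$ determines $f$.

An automorphism over $\C^*$ is given by a rescaling $t\mapsto\eta t$ and an element of $G$ acting on the axis by $\eta^{mc}$. There are $mc|G|$ such pairs, taken modulo the free action of $\Z_m$. This leaves $c|G|=d|G_e|$.
\end{proof}

\section{The Orbifold Vertex}\label{sec:vertex}

This section recalls \cite[Definition 3.7]{ross} for one chart $[\C^3/G]$.

\subsection{The Disk Function}

A \emph{disk} is a triple $\alpha=(i,d,k)$ consisting of an axis, a winding $d\ge1$ and a twisting $k\in G$, such that $d/r_i-a_i(k)\in\Z$. By Lemma \ref{covers}, each end of a cover defines a disk. Put $c=d/r_i$ and $u=w_i/c$, and abbreviate $a_j=a_j(k)$. We attach a subscript $\alpha$ to these symbols when needed. The number $M=c+a_{i+1}+a_{i+2}$ is a positive integer. If the axis is directed outward, the disk function is
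\[
D(\alpha)=\frac{u^{a_1+a_2+a_3-1}}{d|G_e|\,\lfloor c\rfloor!}\cdot
\frac{\Gamma(w_{i+1}/u+a_{i+2}+c)}{\Gamma(w_{i+1}/u-a_{i+1}+1)}.
\]
If it is directed inward, this is multiplied by $(-1)^{M-1}$. (The functions $D_k^\pm$ of \cite{ross} have an extra factor $u^{\delta_{0,k}}$, which is divided out again in the definition of the vertex.)

Written as a product, with $j$ as in (\ref{left}), the definition says
\begin{equation}\label{disk}
d|G_e|\,D(\alpha)=\prod_{\substack{0<q<c\\ q+a_j\in\Z}}(w_j+qu)\ \Big/\prod_{\substack{0<q\le c\\ q\in\Z}}qu .
\end{equation}
In the outward case this follows from $\Gamma(x+1)=x\Gamma(x)$: the first product has $M-1$ factors, and $M-1-\lfloor c\rfloor=a_1+a_2+a_3-1$. The inward case follows because $w_{i+1}+qu=-(w_{i+2}+(c-q)u)$.

\subsection{The Orbifold Vertex}

Let $\vec\mu$ be a list of $n$ disks. Let $\M_{g,\vec\mu}(\B G)$ be the stack of genus $g$ twisted stable maps to $\B G\subset[\C^3/G]$ having one mark twisted by $-k_\alpha$ for each $\alpha\in\vec\mu$. Denote the universal curve and map by $\pi$ and $\phi$, and the coarse cotangent classes by $\psi_\alpha$. Define the Hodge integral
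\[
H_g(\vec\mu):=\int_{\M_{g,\vec\mu}(\B G)}\frac{1}{\eu(R^\bullet\pi_*\phi^*T_\Y)}\prod_{\alpha\in\vec\mu}\frac{|G|\,\eu\big((\C^3)^{k_\alpha}\big)}{u_\alpha-\psi_\alpha},
\]
where $(\C^3)^k$ is the subspace fixed by $k$. In the unstable range $2g-2+n\le0$ we set $H_g(\vec\mu)=0$, except that
\begin{equation}\label{unstable}
H_0(\alpha)=u_\alpha\ \text{ if }k_\alpha=0,\qquad
H_0(\alpha,\beta)=\frac{|G|\,\eu\big((\C^3)^{k_\alpha}\big)}{u_\alpha+u_\beta}\ \text{ if }k_\alpha=-k_\beta .
\end{equation}

\begin{definition}[\cite{ross}]\label{def:vertex}
Take a variable $p_\alpha$ for each disk at the fixed point $v$. For a finite multiset $\vec\mu$ of $n$ disks, let $|\aut\vec\mu|$ be the product of the factorials of the multiplicities. Set
\[
V_v:=\sum_{g,\vec\mu}\frac{\lambda^{2g-2+n}}{|\aut\vec\mu|}\,H_g(\vec\mu)\prod_{\alpha\in\vec\mu}D(\alpha)p_\alpha .
\]
The \emph{GW orbifold vertex} $V^\bullet_{v,\vec\mu}$ is the coefficient of $\prod_{\alpha\in\vec\mu}p_\alpha$ in $\exp(V_v)$.
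\end{definition}

\section{Gluing Algorithm}\label{sec:gluing}

\subsection{The Geometric Setup}\label{sec:loc}

The GW potential of $\Y$ is
\[
Z^\bullet_\Y:=\exp\Big(\sum_{g,\beta}\lambda^{2g-2}Q^\beta\int_{[\M_{g}(\Y,\beta)]^{\mathrm{vir}}}1\Big).
\]
As usual for a noncompact target, the integrals are defined by $\T$-localization. They are the ordinary ones whenever the moduli space is proper. We write $Q_e$ for the monomial of the coarse curve of $C_e$.

A $\T$-fixed stable map consists of covers and of curves contracted to fixed points. It is recorded by a connected graph $\Phi$. Each vertex $x$ of $\Phi$ is labelled by a fixed point and a genus $g_x$. Each edge is labelled by an isomorphism class of covers $f$, of degree $d$ say, of a line $C_e$ joining the fixed points at its two ends. The $n_x$ half-edges at $x$ give a list of disks $\vec\mu_x$. The virtual localization formula \cite{gp}, as worked out for toric stacks in \cite{johnson} and \cite[Section 9]{liu}, is
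\begin{equation}\label{loc}
\log Z^\bullet_\Y=\sum_{\Phi}\frac1{|\aut\Phi|}\prod_{x}\lambda^{2g_x-2+n_x}H_{g_x}(\vec\mu_x)\prod_{f}\frac{Q_e^{d}}{|\aut f|\;\eu\big(\chi(f^*T_\Y)^{\mov}\big)},
\end{equation}
where ``$\mov$'' denotes the part of nonzero weight.

This formula makes no use of the CY condition. To fix its normalization, we recall where the factors come from. The normalization sequence of the source splits the cohomology of the pullback of $T_\Y$ into a term for each cover, a term for each contracted curve, and a term $-(\C^3)^k$ for each node lying on a cover. If such a node has isotropy of order $m$, then gluing over the rigidified inertia stack \cite{agv} contributes $|G|/m$, and smoothing contributes $m/(u-\psi)$. The two cases of (\ref{unstable}) are a free end of a cover, which has an infinitesimal automorphism of weight $u$, and a node joining two covers.

\subsection{Edge Assignments}

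An \emph{edge assignment} $\Lambda$ is a finite multiset of isomorphism classes of covers of compact edges. By Lemma \ref{covers}, the classes over a given edge are the admissible triples $(d,k,k')$ of \cite{ross}. Let $\rho_f$ be the multiplicity of $f$ in $\Lambda$. Let $\Lambda_v$ be the multiset of disks formed by the ends lying over $v$. Finally, put
\[
n(f):=\Int(f^*N_r)+1 .
\]

\subsection{Gluing Algorithm}

\begin{theorem}[{\cite[Theorem 4.4]{ross}}]\label{gluing}
For every choice of directions of the edges,
\[
Z^\bullet_\Y=\sum_\Lambda\ \prod_v V^\bullet_{v,\Lambda_v}\ \prod_f\rho_f!\,\Big((-1)^{n(f)}\,d|G_e|\,Q_e^{d}\Big)^{\rho_f},
\]
where the last product runs over the distinct covers $f$ in $\Lambda$, and $e$ and $d$ are the edge and the degree of $f$.
\end{theorem}

\begin{remark}
The coefficients on both sides are rational functions of the weights of $\T$. In \cite{ross} the formula is written for a CY $\C^*$ action. That form is obtained by restricting to any $\C^*\subset\T$ on which the terms are defined.
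\end{remark}

\subsection{Proof of Gluing Formula}

\begin{lemma}\label{edge}
Let $f:\F\to C_e$ be a cover of degree $d$ whose ends are the disks $\alpha$ and $\alpha'$. Then
\[
\frac{1}{|\aut f|\;\eu\big(\chi(f^*T_\Y)^{\mov}\big)}=(-1)^{n(f)}\,d|G_e|\,D(\alpha)D(\alpha').
\]
\end{lemma}

\begin{proof}
Put $L=f^*N_l$ and $R=f^*N_r$. The invariant volume form gives an equivariant isomorphism $L\cong R^\vee\otimes f^*\omega_{C_e}$. Pushing forward the invariant vector field $z\partial_z$, and pulling back $1$-forms, we obtain equivariant exact sequences
\[
0\to\so_\F\to f^*T_{C_e}\to A\to0,\qquad
0\to L\to R^\vee\otimes\omega_\F\to B\to0,
\]
in which $A$ and $B$ are supported at $0$ and $\infty$. By Serre duality (\ref{serre}),
\begin{equation}\label{key}
\begin{aligned}
\chi(f^*T_\Y)&=\chi(f^*T_{C_e})+\chi(L)+\chi(R)\\
&=1+H^0(A)-H^0(B)+\big(\chi(R)-\chi(R)^\vee\big).
\end{aligned}
\end{equation}
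The one-dimensional subtorus fixing $C_e$ pointwise acts nontrivially on $N_r$, so all weights of $\chi(R)$ are nonzero. Dualizing negates each weight. Hence the last bracket has Euler class $(-1)^{\rk\chi(R)}=(-1)^{n(f)}$.

The other terms are local. At $0$ the cover is $x_i=z^c=t^{mc}$, and $L$ is spanned by $\partial_j$ with $j$ as in (\ref{left}). For any index $s$, the monomial $z^{-q}\partial_s$ has weight $w_s+qu$, and it is $\Z_m$-invariant exactly when $q+a_s\in\Z$. The first sequence sends $1$ to $cz^c\partial_i$. The second multiplies by $dx_i/dt=mc\,t^{mc-1}$, so it identifies $R^\vee\otimes\omega_\F$ with the sections of $L$ having a pole of order less than $mc$ in $t$. The parts of $H^0(A)$ and $H^0(B)$ supported at $0$ therefore have the following bases:
\[
\begin{array}{llll}
A:&\quad z^{c-q}\partial_i&\quad(0<q\le c,\ q\in\Z),&\quad\text{of weight }qu,\\[3pt]
B:&\quad z^{-q}\partial_j&\quad(0<q<c,\ q+a_j\in\Z),&\quad\text{of weight }w_j+qu.
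\end{array}
\]
These weights are nonzero, and they are the factors in the denominator and the numerator of (\ref{disk}). The same holds at $\infty$ in the coordinate $1/z$. Thus (\ref{key}) gives
\[
\frac1{\eu\big(\chi(f^*T_\Y)^{\mov}\big)}=(-1)^{n(f)}\cdot d|G_e|D(\alpha)\cdot d|G_e|D(\alpha').
\]
Now divide by $|\aut f|=d|G_e|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gluing}]
Exponentiating (\ref{loc}) gives the same sum over all graphs, connected or not. Consider the graphs whose multiset of covers is $\Lambda$. By Lemma \ref{edge}, each edge contributes $(-1)^{n(f)}d|G_e|Q_e^d$ together with one disk function at each end. We move the disk functions into the vertex factors.

Number the members of $\Lambda$. We may sum instead over graphs with correspondingly numbered edges, provided we divide by $\prod_f\rho_f!$. Such a graph amounts to an independent choice, at each fixed point $v$, of a partition of the numbered set $\Lambda_v$ into blocks, a genus for each block, and an unordered collection of isolated vertices. Its automorphisms only permute the isolated vertices. By the exponential formula, the sum over the choices at $v$ is
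\[
\Big(\prod_{\alpha\in\Lambda_v}\frac{\partial}{\partial p_\alpha}\Big)\exp(V_v)\Big|_{p=0}=|\aut\Lambda_v|\;V^\bullet_{v,\Lambda_v}.
\]
A cover is determined by either of its ends (Lemma \ref{covers}), so $\prod_v|\aut\Lambda_v|=\prod_f(\rho_f!)^2$. Dividing by $\prod_f\rho_f!$ leaves the term of $\Lambda$ in the theorem.
\end{proof}

\section{Insertions}\label{sec:insertions}

Let $\tau$ be a formal linear combination of equivariant Chen-Ruan classes of $\Y$, with restriction $\sum_{h\in G}\tau_{v,h}\mathbf{1}_h$ to the fixed point $v$. Include in $Z_\Y^\bullet$ the invariants with $N$ insertions of $\tau$, weighted by $1/N!$, for all $N\ge0$.

The marks of a fixed map lie over fixed points, so in (\ref{loc}) only the factors $H_g(\vec\mu)$ change. Each becomes a sum of the same integrals with $N$ further marks, twisted by $h_1,\dots,h_N$ and weighted by $\tau_{v,h_1}\cdots\tau_{v,h_N}/N!$. There is one new unstable case: a mark at the end of a cover adds $\tau_{v,k_\alpha}$ to $H_0(\alpha)$. Making the same change in Definition \ref{def:vertex} gives the vertex with insertions.

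The proof of Theorem \ref{gluing} never used the values of $H_g(\vec\mu)$, so the theorem holds with insertions as well. Taking $\tau$ in the twisted part of $H^2_{CR}(\Y)$, and treating untwisted divisors by the divisor equation, we recover the algorithm of \cite[Section 5]{ross}. The assumption made there that $\Y$ is effective is not needed.

\begin{thebibliography}{MNOP06}

\bibitem[AGV08]{agv}
D.~Abramovich, T.~Graber, and A.~Vistoli.
\newblock Gromov-Witten theory of Deligne-Mumford stacks.
\newblock {\em Amer. J. Math.}, 130(5):1337--1398, 2008.

\bibitem[AKMV05]{akmv}
M.~Aganagic, A.~Klemm, M.~Mari\~no, and C.~Vafa.
\newblock The topological vertex.
\newblock {\em Comm. Math. Phys.}, 254(2):425--478, 2005.

\bibitem[BC11]{bc}
A.~Brini and R.~Cavalieri.
\newblock Open orbifold Gromov-Witten invariants of $[\C^3/\Z_n]$: localization and mirror symmetry.
\newblock {\em Selecta Math. (N.S.)}, 17:879--933, 2011.

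\bibitem[CR12]{cr}
R.~Cavalieri and D.~Ross.
\newblock Open Gromov-Witten theory and the crepant resolution conjecture.
\newblock {\em Michigan Math. J.}, 61, 2012. arXiv:1102.0717.

\bibitem[DF05]{df}
D.-E. Diaconescu and B.~Florea.
\newblock Localization and gluing of topological amplitudes.
\newblock {\em Comm. Math. Phys.}, 257:119--149, 2005.

\bibitem[FLT22]{flt}
B.~Fang, C.-C.~M. Liu, and H.-H. Tseng.
\newblock Open-closed Gromov-Witten invariants of 3-dimensional Calabi-Yau smooth toric DM stacks.
\newblock {\em Forum Math. Sigma}, 10, 2022. arXiv:1212.6073.

\bibitem[GP99]{gp}
T.~Graber and R.~Pandharipande.
\newblock Localization of virtual classes.
\newblock {\em Invent. Math.}, 135(2):487--518, 1999.

\bibitem[Joh09]{johnson}
P.~Johnson.
\newblock Equivariant Gromov-Witten theory of one dimensional stacks.
\newblock arXiv:0903.1068, 2009.

\bibitem[KL01]{kl}
S.~Katz and C.-C.~M. Liu.
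\newblock Enumerative geometry of stable maps with Lagrangian boundary conditions and multiple covers of the disc.
\newblock {\em Adv. Theor. Math. Phys.}, 5:1--49, 2001.

\bibitem[Liu13]{liu}
C.-C.~M. Liu.
\newblock Localization in Gromov-Witten theory and orbifold Gromov-Witten theory.
\newblock In {\em Handbook of Moduli, Vol. II}. International Press, 2013. arXiv:1107.4712.

\bibitem[LLLZ09]{lllz}
J.~Li, C.-C.~M. Liu, K.~Liu, and J.~Zhou.
\newblock A mathematical theory of the topological vertex.
\newblock {\em Geom. Topol.}, 13(1):527--621, 2009.

\bibitem[MNOP06]{mnop}
D.~Maulik, N.~Nekrasov, A.~Okounkov, and R.~Pandharipande.
\newblock Gromov-Witten theory and Donaldson-Thomas theory, I.
\newblock {\em Compos. Math.}, 142(5):1263--1285, 2006.

\bibitem[Ros14]{ross}
D.~Ross.
\newblock Localization and gluing of orbifold amplitudes: the Gromov-Witten orbifold vertex.
\newblock {\em Trans. Amer. Math. Soc.}, 366, 2014. arXiv:1109.5995.

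\bibitem[Sch26]{schuler}
Y.~Schuler.
\newblock Gromov-Witten invariants and membrane indices of fivefolds via the topological vertex.
\newblock arXiv:2603.24256, 2026.

\end{thebibliography}

\end{document}
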